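# Exact Thresholds for Quasiparticle Decay in Graphene and Graphite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quasiparticles of the honeycomb $\pi$ bands can decay by emitting electron-hole pairs. For a neutral sheet with nearest-neighbor hopping $t$, we obtain the threshold for any number of pairs over the whole Brillouin zone. Decay is forbidden inside three rhombi centered at the $M$ points, which fill exactly one third of the zone, and allowed outside them. In Bernal graphite with a single interlayer hopping $t_\perp$, the lowest $\pi^*$ state at $M$ cannot decay unless it emits more than $2t/(5t_\perp)$ pairs, so its $GW$ width is exactly zero. For general weak interlayer coupling we bound the $GW$ width in the rhombi at any interaction strength. We also discuss the dip in the energy-averaged inverse lifetime.

PACS numbers: 71.10.-w, 79.60.-i, 81.05.Uw

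In Fermi liquid theory the lifetime $\tau$ of a quasiparticle (QP) is set by the phase space for creating electron-hole pairs. A large Fermi surface supplies low-energy pairs over a wide range of momenta, and $\tau^{-1}\propto(E-E_F)^2$. A semimetal supplies them only near a few momenta, so the conservation laws may prevent even a very energetic QP from decaying. The *ab initio* calculation of Spataru *et al.* [1] showed that in graphite $\tau$ depends strongly on the wave vector and becomes very long near the saddle point $M$. In this Letter we solve the underlying kinematic problem for the tight-binding $\pi$ bands. In a single sheet, the saddle is the center of a region in which no number of pairs can be emitted. This region has straight boundaries and covers one third of the Brillouin zone (BZ). We then establish how much of the protection survives interlayer hopping.

Two-photon photoemission on graphite first suggested an inverse lifetime linear in energy [2]. Moos *et al.* [3] later found an anomaly near $1.5$ eV that is sensitive to disorder. They associated it with the $M$ point by comparing the pair continuum of a sheet with the energy and momentum that an electron near $M$ can give up.

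Graphite consists of weakly coupled sheets whose bands touch at the zone corners $\pm\mathbf K$. Much of the analytic theory, beginning with González *et al.* [4], uses conical bands, for which pair emission is exactly at threshold. Golub *et al.* [5] and Basko [6] added the leading band curvature and found that emission of one pair is forbidden in angular sectors around $K\to M$. Basko also noted that, for exact cones, the Euclidean triangle inequality makes ${\rm Im}\,\Sigma$ vanish below the mass shell at every order. These expansions do not reach the saddle and omit intervalley pairs. Numerical $GW$ work has found a nearly vanishing width at $M$ in doped graphene [7] and has treated the bilayer at low energy [8]. We know of no earlier determination of the stable region over the full zone, or of a proof that the saddle is stable.

We keep one $\pi$ orbital per atom, take all hoppings real, and set $\hbar=T=E_F=0$. In a neutral sheet, electrons and holes have energy $t\,x(\mathbf k)$, where [9]

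$$x=|f|,\qquad f(\mathbf k)=\sum_{j=1}^3e^{i\mathbf k\cdot\mathbf d_j},$$

and the $\mathbf d_j$ are the bond vectors, of length $a$. A wave vector is thus a triple of phases, defined up to a common shift. In this notation $\mathbf K=(2\pi/3,-2\pi/3,0)$ and $2\mathbf K\equiv-\mathbf K$. The site densities interact through a positive definite matrix $V(\mathbf q)$. In the $GW$ approximation [10], for $E>0$,

$$\tau^{-1}_{\nu\mathbf k}(E)\equiv-2\,{\rm Im}\,\Sigma_{\nu\mathbf k}(E)=2\sum_{\nu'}\int_{\mathbf q}\rho^\dagger B(\mathbf q,E-E_{\nu',\mathbf k-\mathbf q})\,\rho .\tag{1}$$

The sum runs over empty states below $E$, and $\int_{\mathbf q}$ is a zone average. The site components of $\rho$ are $u^*_{\nu',\mathbf k-\mathbf q}u_{\nu\mathbf k}$, where $u$ is a normalized Bloch vector. The matrix $B=-{\rm Im}\,W\ge0$ is the absorptive part of $W=(V^{-1}-\chi_0)^{-1}$, including local fields. As in Ref. [1], the width is Eq. (1) at the band energy.

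The polarizability $\chi_0$ is a sum of terms $2\Omega\,gg^\dagger/(\omega^2-\Omega^2)$, one for each pair of energy $\Omega$ and vertex $g$. Below the lowest pair energy $\Omega_{\min}(\mathbf q)$ it is Hermitian and nonpositive, so $W$ has no pole there and $W(0)\geq0$. With the Kramers-Kronig relation this gives

$$B(\mathbf q,\omega)=0\ \ \text{for }0<\omega<\Omega_{\min}(\mathbf q),\qquad \int_0^\infty\frac{d\omega}{\omega}B=\frac\pi2\,[V-W(0)]\le\frac\pi2V.\tag{2}$$

Pairs of zero energy carry momentum $0$ or $\pm\mathbf K$. This leads us to define

$$x_\pm(\mathbf k)=x(\mathbf k\pm\mathbf K),\qquad m=\min\{x,x_+,x_-\}.$$

Our central result is a triangle inequality on the lattice:

$$x(\mathbf p)+x(\mathbf q)\ge m(\mathbf p+\mathbf q).\tag{3}$$

*If only one of $x,x_+,x_-$ attains the minimum at $\mathbf p+\mathbf q$, equality requires $x(\mathbf p)=0$ or $x(\mathbf q)=0$.*

To prove it, we fix $\mathbf Q=\mathbf p+\mathbf q$ and examine a global minimizer of the left side. We use the equal-velocity condition familiar from phonon and magnon thresholds [11], which here can be solved completely. If $x(\mathbf p)$ or $x(\mathbf q)$ vanishes, the left side equals $x_\pm(\mathbf Q)$ and Eq. (3) holds.

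Otherwise choose phases $\alpha_j$ for $\mathbf p$ and $\beta_j$ for $\mathbf q$ so that both values of $f$ are real and positive. With $c_j=\cos\alpha_j$, we have $\sum_j\sin\alpha_j=0$ and $x(\mathbf p)=\sum_jc_j$. Under $\alpha_j\to\alpha_j+\eta_j$,

$$\Delta x=-\sum_j\eta_j\sin\alpha_j-\frac12\sum_jc_j\eta_j^2+\frac1{2x}\Big(\sum_jc_j\eta_j\Big)^2+O(\eta^3),$$

and the $\beta_j$ shift by $-\eta_j$. Stationarity requires $\sin\alpha_j=\sin\beta_j$. For each $j$, therefore, either $\beta_j=\alpha_j$ or $\beta_j=\pi-\alpha_j$, and in the latter case we call $j$ reflected. If $i$ and $j$ are both unreflected, take $\eta_i=c_j$, $\eta_j=-c_i$ and the third component zero. Nonnegativity of the second variation then gives

$$c_ic_j(c_i+c_j)\le0.\tag{4}$$

Three reflections would give $x(\mathbf q)=-x(\mathbf p)$, which is impossible. Three cases remain.

(i) *No reflection.* Write $x=x(\mathbf p)=x(\mathbf q)$. By Eq. (4) exactly one $c_j$ is positive, so $x\le1$ and $c_1c_2c_3\ge0$. Put $a_j=e^{i\alpha_j}$ and $S=\sum_j\alpha_j$. Since $\sum_{i<j}a_ia_j=e^{iS}x$, we have $\sum_ja_j^2=x^2-2xe^{iS}$. Expanding $\prod_j(a_j+a_j^*)$ then gives

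$$4c_1c_2c_3=(1+x^2)\cos S-2x .$$

Hence $\cos S\ge2x/(1+x^2)\ge x$, and

$$x(\mathbf Q)^2=\Big|\sum_ja_j^2\Big|^2=x^2(x^2-4x\cos S+4)<(2x)^2 .$$

Equation (3) holds strictly.

(ii) *One reflection*, say $j=3$. Now $\mathbf Q=(2\alpha_1,2\alpha_2,\pi)$, and $x(\mathbf p),x(\mathbf q)=C\pm c_3$ with $C=c_1+c_2>0$. Put $w=\cos(\alpha_1-\alpha_2)$ and $z=\cos(\alpha_1+\alpha_2)$. Then $C^2=(1+w)(1+z)$ and $x(\mathbf Q)^2=1+4w^2-4wz$, so

$$(2C)^2-x(\mathbf Q)^2=(1+2w)(3-2w+4z).$$

The first factor equals $C^2-c_3^2=x(\mathbf p)x(\mathbf q)>0$, because $\sin\alpha_3=-\sin\alpha_1-\sin\alpha_2$. The same relation gives $(1+w)(1-z)=\sin^2\alpha_3\le1$, that is, $z\ge w/(1+w)$. Equation (4) gives $w+z=2c_1c_2\le0$. Together these imply $-\frac12<w\le0$, and hence $z\ge2w$. The second factor is thus at least $3(1+2w)>0$, and Eq. (3) is again strict.

(iii) *Two reflections*, say $j=2,3$. Here $\mathbf Q=(2\alpha_1,\pi,\pi)$ and

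$$x(\mathbf p)+x(\mathbf q)=2c_1=|e^{2i\alpha_1}+1|=x_+(\mathbf Q)=x_-(\mathbf Q).$$

Equation (3) holds, with equality only if the minimum defining $m(\mathbf Q)$ is attained twice.

Any configuration that saturates Eq. (3) is a global minimizer, so these cases also establish the statement about equality. This completes the proof.

Since $m$ is invariant under shifts by $\pm\mathbf K$, Eq. (3) implies $m(\mathbf p+\mathbf q)\le m(\mathbf p)+m(\mathbf q)$. A final state with $n\ge1$ emitted pairs contains $2n+1$ carriers whose momenta add up to $\mathbf k$, and its energy is at least $t\,m(\mathbf k)$. This value is approached by placing one electron at the best of $\mathbf k,\mathbf k\pm\mathbf K$ and the other carriers at the zone corners. The threshold is therefore

$$E_{\rm th}(\mathbf k)=t\min\{x(\mathbf k),\,x(\mathbf k+\mathbf K),\,x(\mathbf k-\mathbf K)\}\quad\text{for every }n\ge1 .\tag{5}$$

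Where $x>m$, the QP lies inside the continuum and can emit a single pair.

In the open set $\mathcal R=\{x<x_+,\ x<x_-\}$ it cannot decay. Indeed, suppose that energy is conserved and that carrier 1 has nonzero energy. Then $x(\mathbf k_1)+m(\mathbf k-\mathbf k_1)\le m(\mathbf k)$. The equality condition forces $m(\mathbf k-\mathbf k_1)=0$, so carrier 1 takes all the energy. All the other carriers sit exactly at the zone corners, and such states have no phase space.

To find $\mathcal R$, write the phases as $(\varphi,-\varphi,\theta+\pi)$, with $|\varphi|\le\pi/2$ and $|\theta|\le\pi$. Lengths in the BZ are proportional to $(d\varphi^2+d\theta^2/3)^{1/2}$. An $M$ point lies at the origin and the zone corners lie at $(\pm\pi/3,0)$. We have

$$x^2=1+4\cos^2\varphi-4\cos\varphi\cos\theta,$$

$$x_\pm^2-x^2=4\sqrt3\,\sin\!\big(\tfrac\pi3\pm\varphi\big)\Big[\cos\theta-\cos\!\big(\tfrac\pi3\pm\varphi\big)\Big].\tag{6}$$

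Both differences are positive in the rhombus

$$|\varphi|+|\theta|<\pi/3,\tag{7}$$

and one of them vanishes on each edge. The long diagonal of this rhombus is the zone edge $KMK'$, and its other two vertices are the centers of the adjacent triangles $\Gamma KK'$. The rhombus and its two rotated copies are disjoint, and each occupies $1/9$ of the BZ. The open set $\mathcal R$ cannot occupy more than $1/3$, because $\mathcal R$ and $\mathcal R\pm\mathbf K$ are mutually disjoint. Thus *$\mathcal R$ is exactly the union of the three rhombi*. Their $60^\circ$ corners at $K$ are the low-energy sectors of Refs. [5,6].

The boundary has a simple meaning. The group velocity $v$ and the Dirac velocity $v_F$ are related by $v^2/v_F^2=(\partial_\varphi x)^2/3+(\partial_\theta x)^2$. Substituting Eq. (6) gives the identity

$$1-\frac{v^2}{v_F^2}=\frac{(x_+^2-x^2)(x_-^2-x^2)}{9x^2}.\tag{8}$$

So $v<v_F$ precisely when $x$ is the strictly smallest or the strictly largest of the three numbers. Since $x^2+x_+^2+x_-^2=9$, it follows that *a QP belongs to $\mathcal R$ if and only if $v<v_F$ and $E<\sqrt3\,t$*. Below that energy the Cherenkov criterion, which is derived for soft pairs, is exact for all pair-emission processes.

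By Eq. (2), the $GW$ width vanishes throughout $\mathcal R$. Conversely, it is positive for almost every $\mathbf k$ outside $\mathcal R$. To see this, note that $B=W^\dagger(-{\rm Im}\,\chi_0)W$ and $g\propto(1,-e^{i\psi})$, where $\psi(\mathbf p)=\arg f(\mathbf p+\mathbf q)-\arg f(\mathbf p)$. Inside the continuum, $B$ is therefore positive definite unless $\psi$ is constant on the curve $\Omega(\mathbf p)\equiv t\,x(\mathbf p)+t\,x(\mathbf p+\mathbf q)=\omega$.

For $m(\mathbf q)>0$, the Jacobian $\partial(\Omega,\psi)/\partial\mathbf p$ is real analytic away from four points. It is unbounded near them because $\arg f$ winds, so it vanishes only on a null set. Hence $B>0$ for almost all $(\mathbf q,\omega)$ in the continuum. If $x>m$, an open set of $\mathbf q$ places $\omega=t\,x(\mathbf k)-t\,x(\mathbf k-\mathbf q)$ inside the continuum. This $\omega$ is a nonconstant analytic function of $\mathbf k$ away from the cones, and Fubini's theorem gives the claim.

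The protected region does not rely on electron-hole symmetry. A second-neighbor hopping gives electrons the energy $\Phi(x)=tx-t'x^2$ and holes the energy $tx+t'x^2$. For $0\le t'\le t/6$, which is the sign used in Ref. [6], $\Phi$ is concave and increasing on $[0,3]$. Any final state then has energy at least $\Phi(\min\{3,\sum_ix_i\})\ge\Phi(m)$. The electron threshold becomes $\Phi(m)$, and the protected region for electrons is still $\mathcal R$.

We now turn to Bernal graphite, with hopping $t_\perp$ between vertically adjacent atoms and layer spacing $d$. The carrier energies are [9]

$$\sqrt{t^2x^2+\Delta^2}\pm\Delta,\qquad\Delta=t_\perp|\cos k_zd| .$$

At fixed in-plane momentum the lowest value occurs at $k_z=0$. It equals $tF(x)$, with

$$F(x)=\sqrt{x^2+\gamma^2}-\gamma,\qquad\gamma=t_\perp/t .$$

Because $F$ is quadratic at small $x$, soft pairs are now cheap and the argument for a sheet fails. Nevertheless, the least number $n_*$ of pairs that the lowest $\pi^*$ state at $M$ must emit in order to decay satisfies

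$$\frac{2}{5\gamma}<n_*\le1+\frac{3\sqrt{1+\gamma^2}}{4\gamma}.\tag{9}$$

For the lower bound, observe that the points equivalent to $0$ and $\pm\mathbf K$ form a triangular lattice. Introduce the norm whose ball of radius $\pi/3$ is the Wigner-Seitz hexagon of that lattice, and let $r(\mathbf k)$ be the distance to the lattice in this norm. Then $r$ is subadditive and $r(M)=\pi/3$. The half $\varphi\ge0$ of the rhombus (7) is one of the six sectors of a hexagon. There $r=\pi/3-\varphi$ and $m=x=|2\cos\varphi-e^{i\theta}|\ge2\cos\varphi-1$. Both $m$ and $r$ have the symmetry of the triangular lattice, so everywhere

$$x\ge m\ge h(r)\equiv\sqrt3\sin r-(1-\cos r).$$

The $2n+1$ final carriers have $\sum_ir_i\ge\pi/3$ and total energy at least $t\sum_iF(h(r_i))$. Since $F\circ h$ is strictly increasing on $[0,\pi/3]$, it suffices to treat $\sum_ir_i=\pi/3$. Write the largest $r_i$ as $\pi/3-u$. Since $F'\le1$, its term falls below the initial value $F(1)$ by

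$$F(1)-F(2\cos u-1)\le u^2 .$$

The other $2n$ distances add up to $u$, and each is at most $b=\min\{u,\pi/3-u\}\le\pi/6$. For $r\le b$,

$$h(r)\ge r\Big(\sqrt3-\frac r2-\frac{\sqrt3\,r^2}6\Big)\ge\kappa r,\qquad\kappa=\sqrt3-\frac{2b}3 .$$

By convexity of $F$, these carriers contribute at least

$$2nF(\kappa u/2n)=\sqrt{\kappa^2u^2+4n^2\gamma^2}-2n\gamma .$$

For $u>0$ this exceeds $u^2$ whenever $\kappa^2-u^2>4n\gamma$. The function $\kappa^2-u^2$ is decreasing on $[0,\pi/6]$ and concave on $[\pi/6,\pi/3]$. Its values at $\pi/6$ and $\pi/3$ are $1.638\ldots$ and $1.903\ldots$, so it always exceeds $8/5$. Thus for $n\gamma\le2/5$ energy can be conserved only at $u=0$, where there is no phase space.

For the upper bound, move the electron from $M$ along the zone edge by a small $u$. Share the recoil equally among $2n$ carriers, half at each zone corner, all at $k_z=0$. To leading order the electron releases $tu^2/\sqrt{1+\gamma^2}$ and the pairs cost $3tu^2/(4n\gamma)$. Decay is allowed once $n>3\sqrt{1+\gamma^2}/(4\gamma)$, which proves Eq. (9).

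Equations (2) and (9) show that *the $GW$ width of this state is exactly zero for $t_\perp\le2t/5$*, at any interaction strength. The standard values $t=3.16$ eV and $t_\perp=0.39$ eV [12] give $4\le n_*\le7$. In an expansion with these band energies, real decay therefore cannot occur below eighth order in $V$.

No other conduction state of positive energy has this property of being closed to single-pair emission. A state with nonzero in-plane velocity can emit a soft pair, whose cost is quadratic in its momentum. The remaining states lie on the vertical lines through $\Gamma$, $K$ and $M$. On the first two the threshold is zero. On the third, any higher state lies above the final state formed by the lowest state at $M$ and a zero-energy pair that carries the difference in $k_z$. This applies in particular to $L$.

Real graphite has further hoppings and small Fermi pockets, which spoil an exact zero. Their effect can be bounded without specifying them. Let the Hamiltonian differ from that of uncoupled neutral sheets by any lattice-periodic term of norm at most $\delta$, including the shift of the Fermi level. Let $V_\parallel(\mathbf q)$ be the Fourier sum of the interaction over one sublattice of one sheet. We assume $V_\parallel\le V_0/(a|\mathbf q|)$ in the first BZ, as holds for the Coulomb interaction. Then for in-plane momentum $\mathbf k\in\mathcal R$, any band, any $k_z$, and sufficiently small $\delta,\eta\ge0$,

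$$\int_0^{t\,x(\mathbf k)+\eta}dE\;\tau^{-1}_{\nu\mathbf k}(E)\le C_{\mathbf k}\,\frac{V_0}{t}\,(\eta+3\delta)^2 ,\tag{10}$$

where $C_{\mathbf k}$ depends only on $\mathbf k$.

To derive this, note that by Weyl's inequality every carrier has energy at least $tx-\delta$. Equation (3) then gives $\Omega_{\min}\ge t\,m(\mathbf q)-2\delta$. Only those $\mathbf q$ contribute for which

$$tD(\mathbf q)\le\Lambda\equiv\eta+3\delta,\qquad D(\mathbf q)=x(\mathbf k-\mathbf q)+m(\mathbf q)-x(\mathbf k).$$

By Eq. (3) and its equality condition, $D$ is positive except at $\mathbf q=0$ and $\mathbf q=\mathbf k\pm\mathbf K$. At a small distance $p$ from any of these points, $tD\ge(v_F-v)p+O(p^2)$, and $v<v_F$ by Eq. (8). By compactness, the allowed $\mathbf q$ lie in three discs of radius $O(\Lambda/v_F)$.

The energy transfer is at most $\omega_{\mathbf q}=t\,x(\mathbf k)-t\,x(\mathbf k-\mathbf q)+\eta+\delta$, so Eq. (2) gives $\int_0^{\omega_{\mathbf q}}B\,d\omega\le\frac\pi2\omega_{\mathbf q}V$. Extending the sum over $\nu'$ to all bands replaces $\rho^\dagger V\rho$ by a weighted mean of the diagonal elements of $V$. The $q_z$ average of each such element is $V_\parallel$. The left side of Eq. (10) is thus at most $\pi\int_{\mathbf q}\omega_{\mathbf q}V_\parallel$, taken over the allowed $\mathbf q$.

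In the disc at the origin, $\omega_{\mathbf q}=O(\Lambda)$ and $\int_{\mathbf q}V_\parallel=O(V_0\Lambda/t)$. In the other two, $\omega_{\mathbf q}=O(t)$ and $\int_{\mathbf q}V_\parallel=O(V_0\Lambda^2/t^2)$. This proves Eq. (10).

The band energy lies within $\delta$ of $t\,x(\mathbf k)$. Averaged over that window, the inverse lifetime is at most $8C_{\mathbf k}V_0\delta/t$. Throughout the rhombi it is therefore controlled by the small hoppings, even though the excitation energy is of order $t$.

Finally, we consider the average over all states of energy $E=tx$ in a sheet. It factorizes exactly as $\tau^{-1}(E)=P(E)\,\tau_u^{-1}(E)$, where $P$ is the fraction of the density of states outside $\mathcal R$ and $\tau_u^{-1}$ is the mean width there. Set $y=2\cos\varphi$ and integrate the density of states over $\theta$. On the edge of the rhombus $x=2\sin(\pi/3-|\varphi|)$, so the contour leaves it at $y_0=\sqrt{1-x^2/4}+\sqrt3\,x/2$. For $x<\sqrt3$ this gives

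$$P=1-\frac{3I(y_0)}{I(|1-x|)},\qquad I(s)=\int_s^{\min\{1+x,\,2\}}\!\frac{dy}{\sqrt{(4-y^2)[(y+1)^2-x^2][x^2-(y-1)^2]}} .\tag{11}$$

The fraction tends to $1/2$ as $E\to0$ and equals $1$ for $E\ge\sqrt3\,t$.

At $E=t$ the contour consists of three equivalent straight lines, one of which is $\theta=\varphi$. Its unprotected part is $\pi/6\le|\varphi|\le\pi/3$, with weight $2\int_{\pi/6}^{\pi/3}d\varphi/\sin2\varphi=\ln3$. Near each of the three saddles $x\simeq1+\theta^2-\varphi^2$, which contributes a protected weight $\ln(1/|x-1|)+O(1)$. Hence

$$P(E)\simeq\frac{\ln3}{\ln\big(t/|E-t|\big)}\qquad(E\to t).\tag{12}$$

Provided $\tau_u^{-1}$ stays bounded, the averaged inverse lifetime vanishes at the saddle energy, with an inverse-logarithmic cusp. This is the single-sheet counterpart of the dip computed in Ref. [1] and observed in Ref. [3]. A more direct test would be angle-resolved photoemission on neutral graphene. The electronic contribution to the width of the $\pi^*$ band should be suppressed on one side of the straight lines that join $K$ to the centers of the triangles $\Gamma KK'$.

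The scope of these results should be kept in mind. They concern tight-binding bands, with the self-energy evaluated at or near the band energies. They omit phonons, disorder, bound electron-hole modes, and the repulsion of the QP level from the continuum studied in Ref. [6]. The nearest-neighbor model also places the saddle well above the measured $1.5$ eV. We have not evaluated $C_{\mathbf k}$, so Eq. (10) is a scaling bound in $\delta/t$ and does not give a numerical lifetime for real graphite.

In conclusion, the long lifetime found numerically at the saddle point of graphite has an exact kinematic origin. A triangle inequality for the honeycomb dispersion fixes the threshold for emitting any number of pairs and protects one third of the Brillouin zone of a sheet. With the leading interlayer hopping, the lowest $\pi^*$ state at $M$ keeps a strictly vanishing $GW$ width and can decay only by emitting a number of pairs of order $t/t_\perp$. For general weak interlayer coupling, the energy-smoothed width in the protected region is at most of first order in that coupling.

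---

[1] C. D. Spataru, M. A. Cazalilla, A. Rubio, L. X. Benedict, P. M. Echenique, and S. G. Louie, Phys. Rev. Lett. **87**, 246405 (2001).

[2] S. Xu *et al.*, Phys. Rev. Lett. **76**, 483 (1996).

[3] G. Moos, C. Gahl, R. Fasel, M. Wolf, and T. Hertel, Phys. Rev. Lett. **87**, 267402 (2001).

[4] J. González, F. Guinea, and M. A. H. Vozmediano, Phys. Rev. Lett. **77**, 3589 (1996).

[5] L. E. Golub, S. A. Tarasenko, M. V. Entin, and L. I. Magarill, Phys. Rev. B **84**, 195408 (2011); arXiv:1106.3458.

[6] D. M. Basko, Phys. Rev. B **87**, 165437 (2013); arXiv:1302.5891.

[7] C.-H. Park, F. Giustino, C. D. Spataru, M. L. Cohen, and S. G. Louie, Phys. Rev. Lett. **102**, 076803 (2009).

[8] C. D. Spataru and F. Léonard, arXiv:2309.04048.

[9] P. R. Wallace, Phys. Rev. **71**, 622 (1947).

[10] L. Hedin, Phys. Rev. **139**, A796 (1965).

[11] E. M. Lifshitz and L. P. Pitaevskii, *Statistical Physics, Part 2* (Pergamon, Oxford, 1980); M. E. Zhitomirsky and A. L. Chernyshev, Rev. Mod. Phys. **85**, 219 (2013).

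[12] M. S. Dresselhaus and G. Dresselhaus, Adv. Phys. **30**, 139 (1981).
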